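# Optimal rates in Darcy's law for porous media with Lipschitz interfaces and junctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shen proved an $O(\sqrt\varepsilon)$ error bound for the velocity and pressure of Stokes flow through a medium with several periodic microstructures. His interfaces are smooth and meet neither each other nor the boundary. We show that under his hypotheses the pressure converges at the rate $\varepsilon$, and that this rate is optimal. The same holds for one microstructure in every Lipschitz domain, and for a class of Lipschitz interfaces and junctions. For an arbitrary Lipschitz partition we prove the rate $\varepsilon^s$ for the velocity and $\varepsilon^{2s}$ for the pressure, where $s\in(0,\frac12]$ is a regularity exponent of the Darcy problem. For each $s<\frac12$ we give a medium in which both rates are attained.

## 1. Introduction

### 1.1 Setting

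We use the setting of [S1], with viscosity 1. Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz domain. Let $\Omega^1,\dots,\Omega^L$ be disjoint Lipschitz subdomains whose closures cover $\overline\Omega$. Put
$$\Sigma=\bigcup_\ell\partial\Omega^\ell\supset\partial\Omega,\qquad \delta(x)=\operatorname{dist}(x,\Sigma),\qquad \Sigma_t=\{x\in\Omega:\delta(x)<t\}.$$

Let $Y=[0,1]^d$. For each $\ell$, let $Y_s^\ell\Subset(0,1)^d$ be a nonempty Lipschitz open set such that $Y_f^\ell=Y\setminus\overline{Y_s^\ell}$ is connected. The fluid domain $\Omega_\varepsilon$ is obtained from $\Omega$ by removing $\varepsilon(\overline{Y_s^\ell}+z)$ from every cell $\varepsilon(Y+z)\subset\Omega^\ell$, $z\in\mathbb Z^d$. We study
$$-\varepsilon^2\Delta u_\varepsilon+\nabla p_\varepsilon=f,\quad \operatorname{div}u_\varepsilon=0\ \text{ in }\Omega_\varepsilon,\qquad u_\varepsilon=0\ \text{ on }\partial\Omega_\varepsilon. \tag{1.1}$$

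Let $(W_j^\ell,\pi_j^\ell)$ be the periodic solution of
$$-\Delta W_j^\ell+\nabla\pi_j^\ell=\mathbf e_j,\quad \operatorname{div}W_j^\ell=0\ \text{ in }Y_f^\ell,\qquad W_j^\ell=0\ \text{ on }\partial Y_s^\ell,\qquad \int_{Y_f^\ell}\pi_j^\ell=0,$$
extended by zero to the solid. The matrix $W^\ell$ has columns $W_j^\ell$, and $K^\ell=\int_YW^\ell$ is symmetric and positive definite. Set $K=K^\ell$ in $\Omega^\ell$ and $K=0$ outside $\Omega$. For a family $b=(b^\ell)$ of periodic functions, write $b^\varepsilon(x)=b^\ell(x/\varepsilon)$ for $x\in\Omega^\ell$.

For $f\in L^2(\Omega)^d$ and $g\in L^2(\Omega)$ of mean zero, let $P\in H^1(\Omega)$ be the mean-zero solution of
$$\int_\Omega KF\cdot\nabla\varphi=-\int_\Omega g\varphi\quad\text{for all }\varphi\in H^1(\Omega),\qquad F:=f-\nabla P. \tag{1.2}$$
Darcy's law is the case $g=0$. In that case we write $P_0=P$ and $u_0=KF$.

**Conventions.** Functions are extended by zero, and repeated indices are summed. We write $\|\cdot\|_D$ for the $L^2(D)$ norm and $\|\cdot\|$ for the $L^2(\mathbb R^d)$ norm. Derivatives of piecewise Sobolev functions are taken in each $\Omega^\ell$. We put
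$$\|f\|_1^2=\sum_\ell\|f\|_{H^1(\Omega^\ell)}^2,\qquad \|v\|_{-1}=\sup\Big\{\int v\cdot\psi:\|\psi\|_1\le1\Big\}.$$
Constants depend only on the medium, that is, the partition and the obstacles, unless stated otherwise. The parameter $\varepsilon$ is small. We often use the standard inequality
$$\|v\|_{\Sigma_t}\le Ct^{1/2}\|v\|_1. \tag{1.3}$$

Fix an even $\rho\in C_c^\infty(B(0,\frac12))$ with $\rho\ge0$ and $\int\rho=1$. Let $Y_0=[-\frac12,\frac12]^d$ and $\rho_\varepsilon=\varepsilon^{-d}\rho(\cdot/\varepsilon)$. Define
$$Sh(x)=\varepsilon^{-d}\int_{x+\varepsilon Y_0}\rho_\varepsilon*h.$$
The errors to be estimated are
$$\mathcal E_\varepsilon(D)=\|u_\varepsilon-W^\varepsilon SF\|_D+\|\varepsilon\nabla u_\varepsilon-(\nabla W)^\varepsilon SF\|_D,\qquad \Pi_\varepsilon=\inf_{c\in\mathbb R}\|p_\varepsilon-P_0-c\|_{\Omega_\varepsilon}.$$
The smoothing $S$ is present only because $W$ and $\nabla W$ need not be bounded; see Remark 1.1.

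### 1.2 Known results

For $L=1$, convergence is due to Tartar [T] and Allaire [A]. Marušić-Paloka and Mikelić [MM] obtained the rate $\varepsilon^{1/6}$. The rate $\sqrt\varepsilon$ was proved for smooth data by Jankowiak and Lozinski [JL] in the plane, by Shen [S2], and by Balazi, Allaire and Omnes [BAO].

The strongest low-regularity result I know is that of Lozinski [Lo]. For $L=1$, $d=2,3$ and Lipschitz geometry, he proves the rate $\sqrt\varepsilon$ for velocity and pressure, assuming $F\in H^1(\Omega)$. As he points out, on a Lipschitz domain this is an additional hypothesis on the solution.

For $L\ge2$, Jäger and Mikelić [JM] treated a flat interface with periodic boundary conditions. Shen [S1, Theorem 1.1] proved convergence, without a rate, for Lipschitz partitions. His main result [S1, Theorem 1.2] bounds the velocity and pressure errors by $C\sqrt\varepsilon\|f\|_{C^{1,1/2}}$. It requires $\Omega$ and all $\Omega^\ell$ to be $C^{2,1/2}$, with interfaces that meet neither each other nor $\partial\Omega$.

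The rate $\varepsilon$ is known on the torus, where there is no boundary layer; see [Lo].

### 1.3 New results

**Definition.** The medium has *layer exponent* $s\in(0,\frac12]$ if all solutions of (1.2) satisfy
$$\|\nabla P\|_{\Sigma_t}\le Ct^s(\|f\|_1+\|g\|)\qquad\text{for all }t>0. \tag{1.4}$$

**Theorem 1.** *Suppose that the medium has layer exponent $s$ and that $\|f\|_1<\infty$. Then*
$$\mathcal E_\varepsilon(\Omega)\le C\varepsilon^{s}\|f\|_1, \tag{1.5}$$
$$\Pi_\varepsilon+\|u_\varepsilon-u_0\|_{-1}\le C\varepsilon^{2s}\|f\|_1, \tag{1.6}$$
$$\mathcal E_\varepsilon(D)\le C_D\,\varepsilon^{2s}\|f\|_1\qquad\text{for every }D\Subset\Omega\setminus\Sigma. \tag{1.7}$$

The next theorem shows that this applies to every medium. Call $x_0\in\Sigma$ *smooth* if $\Sigma$ is a single $C^{1,1}$ graph near $x_0$. Call $x_0$ *monotone* if, after a rotation, there are Lipschitz functions $\psi_1,\dots,\psi_m$ whose graphs cover $\Sigma$ near $x_0$, and
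$$K=M_0+\sum_{i=1}^mM_i\mathbf 1_{\{x_d>\psi_i(x')\}}\quad\text{a.e. near }x_0. \tag{1.8}$$
Here the $M_i$ are constant symmetric matrices, with $M_0\ge0$ and $M_1,\dots,M_m$ positive definite.

**Theorem 2.** *Every medium has some layer exponent $s>0$. If every point of $\Sigma$ is smooth or monotone, then the medium has layer exponent $\frac12$.*

Under the hypotheses of [S1, Theorem 1.2], every point of $\Sigma$ is smooth. The following points are monotone:

- Every boundary point of a Lipschitz domain when $L=1$.
- Every interior point of a Lipschitz interface between two media with $K^1-K^2$ definite.
- A point where such an interface is $C^1$ and meets a $C^1$ part of $\partial\Omega$ transversally. Choose $\mathbf e_d$ pointing into the more permeable medium.
- A planar junction of three $120^\circ$ sectors with $K^1>K^2>K^3$. Choose $\mathbf e_d$ in the first sector with $-\mathbf e_d$ in the third.

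For rough forces, put $R=d$ and
$$\tau(h)=\sup_{|z|\le\varepsilon}\|h(\cdot+z)-h\|,\qquad \omega_\varepsilon(F)=\tau(F)+\|F\|_{\Sigma_{5R\varepsilon}}.$$
Note that $\omega_\varepsilon(F)\to0$ for every $F\in L^2$.

**Theorem 3.** *For every medium and every $f\in L^2(\Omega)^d$, we have $\mathcal E_\varepsilon(\Omega)+\Pi_\varepsilon\le C\omega_\varepsilon(F)$.*

**Theorem 4.** *(a) For every medium and every $f\in L^2(\Omega)^d$,*
$$\liminf_{\varepsilon\to0}\varepsilon^{-1}\Pi_\varepsilon\ge c\|u_0\|,\qquad c>0.$$

*(b) For every $\lambda\in(0,\frac12)$ there is a planar medium with layer exponent $\lambda$, consisting of four quarter discs with circular obstacles, such that for some $D\Subset\Omega^1$ and $f\in C_c^\infty(D)^2$,*
$$\limsup_{\varepsilon\to0}\frac{\mathcal E_\varepsilon(\Omega)}{\varepsilon^{\lambda}}>0,\qquad \limsup_{\varepsilon\to0}\frac{\min\{\Pi_\varepsilon,\ \|u_\varepsilon-u_0\|_{-1},\ \mathcal E_\varepsilon(D)\}}{\varepsilon^{2\lambda}}>0.$$
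*This remains true with $F$ in place of $SF$.*

These results improve on earlier work in three ways.

1. In Shen's setting, the pressure rate improves from $\sqrt\varepsilon$ to $\varepsilon$, which is the exact order whenever $u_0\ne0$. The interior and weak velocity errors are also $O(\varepsilon)$. The force need only be piecewise $H^1$.
2. For $L=1$ and $f\in H^1$, these rates and the global velocity rate $\sqrt\varepsilon$ hold in every Lipschitz domain and every dimension. There is no hypothesis on $P_0$ and no logarithmic loss.
3. Algebraic rates hold for all Lipschitz partitions. By Theorem 4(b), the rate $\sqrt\varepsilon$ is false in this generality, and no positive exponent works for all media.

The global velocity exponent $\frac12$ comes from the boundary layer [S2] and is not improved. I do not determine the best $s$ for each individual medium.

**Remark 1.1 (the quantities in [S1]).** Let $P_\varepsilon$ extend $p_\varepsilon$ to each obstacle by its mean over the fluid part of the cell. Poincaré's inequality on cells gives
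$$\inf_c\|P_\varepsilon-P_0-c\|_\Omega\le C\Pi_\varepsilon+C\varepsilon\|\nabla P_0\|.$$
So (1.6) also holds for $P_\varepsilon$.

One may replace $SF$ by $F$ in (1.5) and (1.7) in two cases.

- The functions $W$ and $\nabla W$ are bounded, as for $C^{1,\alpha}$ obstacles. Then use $\|F-SF\|\le C\tau(F)$ with Lemma 5.1, and $\|F-SF\|_D\le C_D\varepsilon\|f\|_1$.
- The hypotheses of [S1, Theorem 1.2] hold, and $\|f\|_{C^{1,1/2}}$ is used on the right. Then $F$ is piecewise Lipschitz [S1, (5.2)], so $|F-SF|\le C(\varepsilon+\mathbf 1_{\Sigma_{d\varepsilon}})\|f\|_{C^{1,1/2}}$ in $\Omega$. Also $\|b^\varepsilon\|_{\Sigma_{d\varepsilon}}\le C\sqrt\varepsilon$ for $b\in L^2(Y)$.

Thus Theorems 1 and 2 contain [S1, Theorem 1.2].

**Method and credit.** We measure the pressure in an $\varepsilon$-dependent sum norm, which makes boundary and interface correctors unnecessary. Such norms appear in [Ma] and [MSW], and [Lo] uses a discrete analogue. Steklov smoothing is used as in Zhikov and Pastukhova [ZP]. Doubling a rate by duality is familiar in elliptic homogenization from Griso [Gr] and Suslina [Su]. Here the endpoint $s=\frac12$ needs a further cancellation, which comes from the antisymmetry of the tensor (5.3). Section 6 adapts Savaré's translation method [Sa], and Section 7 uses Kellogg's checkerboard [K].

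## 2. Uniform stability

Let $X=H_0^1(\Omega_\varepsilon)^d$. For $q\in L^2(\Omega_\varepsilon)$ put
$$[q]=\sup\Big\{\int q\operatorname{div}v:\ v\in X,\ \varepsilon\|\nabla v\|\le1\Big\}.$$
The upper bounds use only three properties of $\Omega_\varepsilon$.

- **(G1)** In $\Omega^\ell\setminus\Sigma_{R\varepsilon}$, the set $\Omega_\varepsilon$ coincides with the $\varepsilon$-periodic fluid region of type $\ell$.
- **(G2)** $\|v\|\le C\varepsilon\|\nabla v\|$ for $v\in X$.
- **(G3)** Every $q\in L^2(\Omega_\varepsilon)$ has an extension $\tilde q\in L^2(\Omega)$ such that
$$\Big|\int_\Omega\tilde q\operatorname{div}w\Big|\le C[q]\,(\|w\|+\varepsilon\|\nabla w\|)\qquad\text{for all }w\in H_0^1(\Omega)^d.$$

Property (G1) is clear, and (G2) is [S1, Lemma 2.4]. For (G3), take the extension in Remark 1.1. By [S1, Lemmas 2.5 and 2.7], Tartar's restriction operator $R_\varepsilon:H_0^1(\Omega)^d\to X$ satisfies
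$$\int\tilde q\operatorname{div}w=\int q\operatorname{div}R_\varepsilon w,\qquad \varepsilon\|\nabla R_\varepsilon w\|\le C(\|w\|+\varepsilon\|\nabla w\|).$$

**Remark 2.1.** Theorems 1–3 therefore also hold in the geometry of [Lo], which allows connected solids attached to the wall. There (G1) holds with a larger $R$, and (G2) is proved in [Lo]. Let $\bar q$ be the piecewise constant function of fluid means on the mesh of [Lo]. The inf-sup lemma of [Lo] gives
$$\|q-\bar q\|_{\Omega_\varepsilon}^2+\varepsilon\sum_{\text{faces}}\int|\text{jump of }\bar q|^2\le C\varepsilon^2[q]^2.$$
Extend $q$ by $\bar q$. Then (G3) follows from the divergence theorem and the scaled trace inequality on each mesh cell.

Define
$$\|q\|_Q=\inf\big\{\|\nabla\varphi\|_\Omega+\varepsilon^{-1}\|r\|_{\Omega_\varepsilon}:\ q=\varphi+r\text{ in }\Omega_\varepsilon,\ \varphi\in H^1(\Omega)\big\}.$$
Poincaré's inequality in $\Omega$ gives
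$$\inf_c\|q-c\|_{\Omega_\varepsilon}\le C\|q\|_Q. \tag{2.1}$$
On $X\times L^2(\Omega_\varepsilon)$ we use the seminorm $\|(v,q)\|_*=\varepsilon\|\nabla v\|+\|q\|_Q$ and the symmetric form
$$\mathcal B((u,p),(v,q))=a(u,v)-\int p\operatorname{div}v-\int q\operatorname{div}u,\qquad a(u,v)=\varepsilon^2\int\nabla u:\nabla v.$$
Neither changes when a constant is added to a pressure.

**Lemma 2.2.** *We have $\|q\|_Q\le C[q]$. Moreover, for $E\in X\times L^2(\Omega_\varepsilon)$,*
$$\|E\|_*\le C\sup\{\mathcal B(E,Z):\|Z\|_*\le1\}.$$

*Proof.* Let $\{x_i\}$ be a maximal $\varepsilon$-separated subset of $\overline\Omega$. Take a partition of unity $\{\chi_i\}$ on $\overline\Omega$ subordinate to the balls $B(x_i,2\varepsilon)$, with $|\nabla\chi_i|\le C/\varepsilon$.

Since $\Omega$ is Lipschitz, there are open sets $O_i$ with
$$\Omega\cap B(x_i,2\varepsilon)\subset O_i\subset\Omega\cap B(x_i,C\varepsilon),$$
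each star-shaped with respect to a ball of radius $\varepsilon$. One takes a ball in the interior, and near $\partial\Omega$ the part of a tall coordinate cylinder above the graph. These sets have bounded overlap.

Let $c_i$ be the mean of $\tilde q$ on $O_i$, and put $\Lambda^2=\sum_i\|\tilde q-c_i\|_{O_i}^2$. Bogovskiĭ's theorem [Ga, Section III.3] gives $w_i\in H_0^1(O_i)^d$ with
$$\operatorname{div}w_i=\tilde q-c_i,\qquad \varepsilon^{-1}\|w_i\|+\|\nabla w_i\|\le C\|\tilde q-c_i\|_{O_i}.$$
Applying (G3) to $w=\sum_iw_i$ yields $\Lambda^2\le C[q]\varepsilon\Lambda$.

Set $\varphi=\sum_ic_i\chi_i$. In $\Omega$ we have $\tilde q-\varphi=\sum_i(\tilde q-c_i)\chi_i$ and $\nabla\varphi=\sum_i(c_i-\tilde q)\nabla\chi_i$. Hence $\|q\|_Q\le C\Lambda/\varepsilon\le C[q]$.

For the second claim, let $E=(e,\theta)$ and call the supremum $M$. Testing with $(v,0)$ gives $\|\theta\|_Q\le C[\theta]\le C(M+\varepsilon\|\nabla e\|)$. Testing with $(e,-\theta)$ gives $\varepsilon^2\|\nabla e\|^2\le M\|E\|_*$. Together these imply $\|E\|_*\le CM$. ∎

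## 3. Smoothing

The operator $S$ is convolution with a smooth even kernel compactly supported in $B(0,d\varepsilon)$.

**Lemma 3.1.** *Let $h,h'\in L^2(\mathbb R^d)$, let $b$ be periodic, and put $b_\varepsilon=b(\cdot/\varepsilon)$. Then*
$$\|h-Sh\|\le C\tau(h),\quad \|b_\varepsilon Sh\|\le C\|b\|_{L^2(Y)}\|h\|,\quad \varepsilon\|b_\varepsilon\nabla Sh\|\le C\|b\|_{L^2(Y)}\tau(h). \tag{3.1}$$
*If $\int_Yb=0$, then also*
$$\Big|\varepsilon\int b_\varepsilon(\partial_kSh)\,Sh'\Big|\le C\|b\|_{L^1(Y)}\tau(h)\tau(h'), \tag{3.2}$$
$$\Big|\varepsilon\int b_\varepsilon(\partial_kSh)\,h'\Big|\le C\|b\|_{L^2(Y)}\tau(h)\tau(h'). \tag{3.3}$$

*Proof.* Put $h^\sharp(y)=\varepsilon^{-d}\int_{|z|<2d\varepsilon}|h(y+z)-h(y)|\,dz$. Minkowski's inequality gives $\|h^\sharp\|\le C\tau(h)\le C\|h\|$. The kernel of $S$ has integral one, and its gradient has integral zero. Therefore
$$|Sh(x)-h(y)|+\varepsilon|\nabla Sh(x)|\le Ch^\sharp(y)\qquad\text{if }|x-y|\le d\varepsilon. \tag{3.4}$$
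Taking $x=y$ gives the first bound in (3.1). For the other two, write $\int dx=\int dy\;\varepsilon^{-d}\int_{y+\varepsilon Y_0}dx$, and use (3.4) and periodicity.

Let $H=\varepsilon\partial_k(\rho_\varepsilon*h)$, so that $\|H\|\le C\tau(h)$. The function $b_\varepsilon$ has mean zero on each cube $y+\varepsilon Y_0$. By Fubini's theorem, the expression inside the absolute value in (3.2) equals
$$\int H(y)\;\varepsilon^{-d}\int_{y+\varepsilon Y_0}b_\varepsilon(x)\big(Sh'(x)-h'(y)\big)\,dx\,dy.$$
Now (3.4) for $h'$ gives (3.2). Finally, (3.3) follows from (3.1) and (3.2) by writing $h'=Sh'+(h'-Sh')$. ∎

## 4. The energy estimate

For the duality argument we allow a source $g\in L^2(\Omega_\varepsilon)$ of mean zero. Let $U\in X\times L^2(\Omega_\varepsilon)$ solve the Stokes problem
$$\mathcal B(U,(v,q))=\int f\cdot v-\int gq\qquad\text{for all }(v,q). \tag{4.1}$$
For $g=0$ this is (1.1). Let $P$ and $F$ be given by (1.2), and write $\omega=\omega_\varepsilon(F)$. Define
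$$h=F\mathbf 1_{\Omega\setminus\Sigma_{3R\varepsilon}},\qquad G=Sh,\qquad A=(W^\varepsilon G,\ P+\varepsilon\pi^\varepsilon\cdot G),\qquad E=(e,\theta)=U-A.$$
The field $G$ is smooth and supported in $\Omega\setminus\Sigma_{2R\varepsilon}$, and it equals $SF$ on $\Omega\setminus\Sigma_{4R\varepsilon}$. By (G1), $W^\varepsilon G\in X$.

The pieces $h\mathbf 1_{\Omega^\ell}$ stay at distance at least $3R\varepsilon$ from $\Sigma$. Hence
$$G\mathbf 1_{\Omega^\ell}=S(h\mathbf 1_{\Omega^\ell}),\qquad \tau(h\mathbf 1_{\Omega^\ell})\le\tau(h)\le2\omega.$$
We may therefore apply Lemma 3.1, and integrate by parts, separately in each subdomain. In particular, for each fixed family $b$ in $L^2(Y)$,
$$\|F-G\|+\|b^\varepsilon(SF-G)\|+\varepsilon\|b^\varepsilon\nabla G\|\le C\omega,\qquad \|b^\varepsilon G\|\le C\|F\|. \tag{4.2}$$

We need the usual flux corrector. For each $\ell$, solve $\Delta\chi_{ij}=W_{ij}-K_{ij}$ periodically and put $\phi_{kij}=\partial_k\chi_{ij}-\partial_i\chi_{kj}$. Then $\phi\in H^1(Y)$ has mean zero and $\phi_{kij}=-\phi_{ikj}$. Since $\operatorname{div}W_j=0$, we also have $\partial_k\phi_{kij}=W_{ij}-K_{ij}$. Thus
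$$\big((W^\varepsilon-K)G\big)_i=\partial_k(\varepsilon\phi_{kij}^\varepsilon G_j)-\varepsilon\phi_{kij}^\varepsilon\partial_kG_j. \tag{4.3}$$

**Lemma 4.1.** *Let $v\in X$ and $q=\varphi+r$ with $\varphi\in H^1(\Omega)$ and $r\in L^2(\Omega_\varepsilon)$. Put*
$$J_{kj}(v)=(\partial_kW_j)^\varepsilon\cdot v-\pi_j^\varepsilon v_k-W_j^\varepsilon\cdot\varepsilon\partial_kv.$$
*Then*
$$\mathcal B(E,(v,q))=\int(F-G)\cdot(v+K\nabla\varphi)+\int\partial_kG_j\Big(\varepsilon J_{kj}(v)+\varepsilon\phi_{kij}^\varepsilon\partial_i\varphi+W_{kj}^\varepsilon r\Big)-\int gr. \tag{4.4}$$
*Consequently,*
$$|\mathcal B(E,Z)|\le C(\omega+\varepsilon\|g\|)\|Z\|_*,\qquad \|E\|_*\le C(\omega+\varepsilon\|g\|). \tag{4.5}$$

*Proof.* By (G1) we may test the rescaled $j$-th cell problem with $G_jv$. Summing over $j$ and applying the product rule gives
$$a(W^\varepsilon G,v)-\varepsilon\int(\pi^\varepsilon\cdot G)\operatorname{div}v=\int G\cdot v-\varepsilon\int\partial_kG_j\,J_{kj}(v). \tag{4.6}$$
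Since $-\int P\operatorname{div}v=\int\nabla P\cdot v$, it follows that
$$\mathcal B(E,(v,q))=\int(F-G)\cdot v+\varepsilon\int\partial_kG_j\,J_{kj}(v)+\int q\,\big(\operatorname{div}(W^\varepsilon G)-g\big).$$

In the part containing $r$, use $\operatorname{div}(W^\varepsilon G)=W_{kj}^\varepsilon\partial_kG_j$. By (1.2), the part containing $\varphi$ equals
$$\int(KF-W^\varepsilon G)\cdot\nabla\varphi=\int K(F-G)\cdot\nabla\varphi-\int(W^\varepsilon-K)G\cdot\nabla\varphi.$$
The first term on the right of (4.3) is a compactly supported, divergence-free $L^2$ field, so it is orthogonal to $\nabla\varphi$. This proves (4.4).

The first bound in (4.5) follows from (4.4), (4.2) and (G2). The second then follows from Lemma 2.2. ∎

**Proof of Theorem 3.** Take $g=0$. By (4.5), (4.2) and (G2), $\mathcal E_\varepsilon(\Omega)\le C\omega$. Next,
$$p_\varepsilon-P_0=\theta+\varepsilon\pi^\varepsilon\cdot G, \tag{4.7}$$
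so (2.1) gives $\Pi_\varepsilon\le C\omega+C\varepsilon\|F\|$. Finally $\varepsilon\|F\|\le C\tau(F)$, because $O(1/\varepsilon)$ translations of length $\varepsilon$ move $\Omega$ off itself. ∎

## 5. Doubling the rate: proof of Theorem 1

Assume (1.4).

**Lemma 5.1.** *With $N=\|f\|_1+\|g\|$,*
$$\tau(f)\le C\varepsilon^{1/2}N,\qquad \tau(\nabla P)+\omega_\varepsilon(F)\le C\varepsilon^sN.$$

*Proof.* Let $w\in L^2(\Omega)\cap H_{\rm loc}^1(\Omega\setminus\Sigma)$. Splitting according to whether $\delta(x)<2\varepsilon$ gives
$$\tau(w)\le2\|w\|_{\Sigma_{3\varepsilon}}+\varepsilon\|\nabla w\|_{\Omega\setminus\Sigma_\varepsilon}.$$
With (1.3), this bounds $\tau(f)$.

In $\Omega^\ell$, $P$ solves the constant-coefficient equation $\operatorname{div}(K^\ell\nabla P)=\operatorname{div}(K^\ell f)-g$. Apply the interior $H^2$ estimate on Whitney balls, and then (1.4) on dyadic layers. This gives
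$$\|\nabla^2P\|_{\Omega\setminus\Sigma_\varepsilon}^2\le CN^2+C\int_{\Omega\setminus\Sigma_{\varepsilon/2}}\delta^{-2}|\nabla P|^2\le C\varepsilon^{2s-2}N^2.$$
The remaining bounds follow from this, (1.3) and (1.4). ∎

Theorem 3 and Lemma 5.1 prove (1.5). From now on $g=0$ and $\|f\|_1=1$, and we normalize $\theta$ to have mean zero in $\Omega_\varepsilon$.

**Proposition 5.2.** $\|e\|_{-1}+\|\theta\|_{\Omega_\varepsilon}\le C\varepsilon^{2s}$.

*Proof.* Take data $(f',g')$ with $g'\in L^2(\Omega_\varepsilon)$ of mean zero and $\|f'\|_1+\|g'\|\le1$. Primes denote the objects of Section 4 built from these data. By Lemma 5.1, $\omega+\omega'\le C\varepsilon^s$. We also use $\varepsilon^{1/2}\le\varepsilon^s$.

By (4.1) and symmetry,
$$\int f'\cdot e-\int g'\theta=\mathcal B(E,U')=\mathcal B(E,E')+\mathcal B(E,A'). \tag{5.1}$$
By (4.5), $|\mathcal B(E,E')|\le C\varepsilon^{2s}$. For the last term, apply (4.4) with $v=W^\varepsilon G'$, $\varphi=P'$ and $r=\varepsilon\pi^\varepsilon\cdot G'$. Since $\nabla P'=f'-F'$, we obtain $\mathcal B(E,A')=I_1+\dots+I_5$, where
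$$\begin{aligned}
I_1&=\int(F-G)\cdot K(G'-F')-\varepsilon^2\int(W^\varepsilon\partial_kG)\cdot(W^\varepsilon\partial_kG'),\\
I_2&=\int(F-G)\cdot Kf',\qquad\qquad I_3=\varepsilon\int\phi_{kij}^\varepsilon\,\partial_kG_j\,\partial_iP',\\
I_4&=\int(F-G)\cdot(W^\varepsilon-K)G',\qquad I_5=\varepsilon\int\beta_{kji}^\varepsilon\,\partial_kG_j\,G_i',
\end{aligned} \tag{5.2}$$
and
$$\beta_{kji}=\partial_kW_j\cdot W_i-W_j\cdot\partial_kW_i-\pi_jW_{ki}+\pi_iW_{kj}=-\beta_{kij}\in L^1(Y). \tag{5.3}$$

*The terms $I_1,I_2,I_3$.* By (4.2), $|I_1|\le C\omega\omega'$. Put $\psi=Kf'$. Since $S$ is self-adjoint,
$$I_2=\int(F-h)\cdot\psi+\int h\cdot(\psi-S\psi).$$
By (1.3), the first integral is $O(\omega\varepsilon^{1/2})$. The second is $O(\varepsilon)$, because $\|\psi-S\psi\|_{\Omega\setminus\Sigma_{3R\varepsilon}}\le C\varepsilon\|\psi\|_1$. By (3.3), $|I_3|\le C\omega\,\tau(\nabla P')$. So all three terms are $O(\varepsilon^{2s})$.

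*A curl estimate.* Write $(\operatorname{curl}H)_{ki}=\partial_kH_i-\partial_iH_k$. We claim that for each fixed family $b$ in $L^2(Y)$,
$$\varepsilon\int\big(|\operatorname{curl}F|+|\operatorname{curl}G|\big)\,|b^\varepsilon G'|\le C(\varepsilon+\omega\omega')\le C\varepsilon^{2s}. \tag{5.4}$$
Indeed, $\operatorname{curl}F=\operatorname{curl}f$ in each subdomain, and $\operatorname{curl}G=S(\operatorname{curl}f)$ on $\Omega\setminus\Sigma_{4R\varepsilon}$. These contributions are $O(\varepsilon)$. On $\Sigma_{4R\varepsilon}$ we have $G'=S(h'\mathbf 1_{\Sigma_{5R\varepsilon}})$, so (3.1) gives $\|b^\varepsilon G'\|_{\Sigma_{4R\varepsilon}}\le C\omega'$. Combining this with $\varepsilon\|\nabla G\|\le C\omega$ proves (5.4). The same bound holds with primed and unprimed objects exchanged.

*The term $I_4$.* Apply (4.3) to $G'$, integrate by parts, and use the antisymmetry of $\phi$:
$$I_4=-\frac\varepsilon2\int\big(\operatorname{curl}(F-G)\big)_{ki}\,\phi_{kij}^\varepsilon G_j'-\varepsilon\int(F-G)_i\,\phi_{kij}^\varepsilon\partial_kG_j'.$$
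By (5.4) and (4.2), this is $O(\varepsilon^{2s})$.

*The term $I_5$.* Work in one subdomain, and let $\bar\beta=\int_Y\beta$. By (3.2), the contribution of $\beta-\bar\beta$ is $O(\omega\omega')$. For the mean, write $\partial_kG_j=(\operatorname{curl}G)_{kj}+\partial_jG_k$ and integrate the second term by parts. Since $\bar\beta_{kji}=-\bar\beta_{kij}$,
$$\varepsilon\bar\beta_{kji}\int_{\Omega^\ell}\partial_kG_j\,G_i'=\varepsilon\bar\beta_{kji}\int_{\Omega^\ell}\Big((\operatorname{curl}G)_{kj}\,G_i'-\tfrac12G_k\,(\operatorname{curl}G')_{ji}\Big).$$
By (5.4) and its counterpart, this is $O(\varepsilon^{2s})$.

Thus (5.1) is $O(\varepsilon^{2s})$. Taking the supremum over $(f',g')$ finishes the proof. ∎

**Proof of (1.6).** The pressure bound follows from Proposition 5.2, (4.7) and (4.2). For the velocity, $u_\varepsilon-u_0=e+K(G-F)+(W^\varepsilon-K)G$. If $\|f'\|_1\le1$, then (4.3) gives
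$$\int f'\cdot(u_\varepsilon-u_0)=\int f'\cdot e-I_2-\varepsilon\int\phi_{kij}^\varepsilon G_j\,\partial_kf_i'-\varepsilon\int\phi_{kij}^\varepsilon\,\partial_kG_j\,f_i'.$$
The first two terms are $O(\varepsilon^{2s})$, and the third is $O(\varepsilon)$. By (3.3), the last is $O(\omega\,\tau(f'))=O(\varepsilon^{2s})$. ∎

**Proof of (1.7).** Fix $\zeta\in C_c^\infty(\Omega\setminus\Sigma)$ equal to 1 near $\overline D$. Constants may now depend on $\zeta$.

Let $Z=(v,q)$ with $\|Z\|_*\le1$. After adding a constant to $q$, we can write $q=\varphi+r$ with $\|\varphi\|_{H^1(\Omega)}+\varepsilon^{-1}\|r\|\le C$. The product rule gives
$$\mathcal B(\zeta E,Z)=\mathcal B(E,\zeta Z)+\varepsilon^2\int\partial_k\zeta\,(e\cdot\partial_kv-v\cdot\partial_ke)+\int\theta\,v\cdot\nabla\zeta-\int(\varphi+r)\,e\cdot\nabla\zeta.$$
The three integrals are bounded by $C(\varepsilon\|E\|_*+\|\theta\|_{\Omega_\varepsilon}+\|e\|_{-1})\le C\varepsilon^{2s}$.

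Near $\operatorname{supp}\zeta$ we have $G=SF$, and $F$ is bounded in $H^1$ there by interior regularity. So $\nabla G=S\nabla F$ on $\operatorname{supp}\zeta$, and by (3.1),
$$\|F-G\|_{\operatorname{supp}\zeta}+\varepsilon\|b^\varepsilon\nabla G\|_{\operatorname{supp}\zeta}\le C\varepsilon.$$
Formula (4.4) with $(\zeta v,\zeta\varphi,\zeta r)$ now gives $|\mathcal B(E,\zeta Z)|\le C\varepsilon$. By Lemma 2.2, $\|\zeta E\|_*\le C\varepsilon^{2s}$. Together with (G2) and the last display, this proves (1.7). ∎

## 6. Layer exponents: proof of Theorem 2

Let $N=\|f\|_1+\|g\|$. Since $\|P\|_{H^1(\Omega)}\le CN$, only small $t$ matter in (1.4).

**Arbitrary media.** We use Meyers' estimate for the Neumann problem with bounded measurable elliptic coefficients in a Lipschitz domain [Gö, GM]. For $p>2$ close enough to 2, it gives
$$\|\nabla P\|_{L^p(\Omega)}\le C\big(\|f\|_{L^p(\Omega)}+\|g\|_{W^{1,p'}(\Omega)^*}\big).$$
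By Sobolev embedding, the right side is at most $CN$ for $p$ near 2. Since $|\Sigma_t|\le Ct$, Hölder's inequality gives (1.4) with $s=\frac12-\frac1p$.

For the second assertion, by compactness it suffices to show that each smooth or monotone point $x_0$ has a neighbourhood $O$ with
$$\|\nabla P\|_{O\cap\Sigma_t}\le Ct^{1/2}N. \tag{6.1}$$

**Smooth points.** Near such a point, $P$ is in $H^2$ on each side of the graph that lies in $\Omega$, with norm at most $CN$. This is the classical estimate for Neumann and transmission problems, obtained by flattening and tangential difference quotients [Mc, Chapter 4]. Now (1.3) gives (6.1).

**Monotone points.** Let $B$ be a ball about $x_0$ in which the definition holds. Take $\zeta\in C_c^\infty(B)$ equal to 1 near $x_0$, and put $w=\zeta P$. By (1.2), $w$ minimizes over $H^1(\Omega)$ the functional
$$\mathcal J(v)=\int_\Omega\big(\tfrac12K\nabla v\cdot\nabla v-\alpha\cdot\nabla v-\gamma v\big),$$
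where $\alpha=K(\zeta f+P\nabla\zeta)$ and $\gamma=\zeta g+KF\cdot\nabla\zeta$. We have $\|\alpha\|_1+\|\gamma\|\le CN$.

By (1.8), $K$ is nondecreasing in $x_d$. So an upward vertical segment in $B$ that starts in $\Omega$ stays in $\Omega$. For small $t>0$, it follows that $w_t=w(\cdot+t\mathbf e_d)$ belongs to $H^1(\Omega)$, and that $\|w_t-w\|_\Omega\le t\|\nabla w\|$. Define the strips
$$T_{i,k}=\{x\in\Omega\cap B:\ kt<x_d-\psi_i(x')\le(k+1)t\},\qquad k\in\mathbb Z.$$
Minimality and a change of variables give, respectively,
$$\mathcal J(w_t)-\mathcal J(w)=\tfrac12\int_\Omega K\nabla(w_t-w)\cdot\nabla(w_t-w),$$
$$\int_\Omega K\nabla w_t\cdot\nabla w_t=\int_\Omega K\nabla w\cdot\nabla w-\sum_{i\ge1}\int_{T_{i,0}}M_i\nabla w\cdot\nabla w.$$
Put $\Gamma^2=\|\nabla(w_t-w)\|_\Omega^2+\sum_{i\ge1}\|\nabla w\|_{T_{i,0}}^2$. Since $M_i>0$ for $i\ge1$, the two identities imply
$$c\,\Gamma^2\le\Big|\int_\Omega\big(\alpha(x-t\mathbf e_d)-\alpha(x)\big)\cdot\nabla w\,dx\Big|+\Big|\int_\Omega\gamma\,(w_t-w)\Big|.$$
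Outside $\Sigma_{2t}$, the difference of $\alpha$ has $L^2$ norm at most $t\|\alpha\|_1$. Inside $\Sigma_{2t}$ we use (1.3). Hence
$$\Gamma^2\le CtN^2+Ct^{1/2}N\|\nabla w\|_{\Sigma_{2t}}. \tag{6.2}$$

Upward shifts preserve $\Omega$ within $B$, and the part of $B$ above each graph lies in $\Omega$. Comparing consecutive strips therefore gives, for both signs of $k$,
$$\|\nabla w\|_{T_{i,k}}\le\|\nabla w\|_{T_{i,0}}+|k|\,\|\nabla(w_t-w)\|_\Omega.$$
The set $\Sigma_{2t}\cap\operatorname{supp}w$ is covered by the strips with $|k|\le k_0$, where $k_0$ depends only on the Lipschitz constants. Thus $\|\nabla w\|_{\Sigma_{2t}}\le C\Gamma$. Inserting this into (6.2) gives $\Gamma\le Ct^{1/2}N$, and (6.1) follows. ∎

## 7. Lower bounds: proof of Theorem 4

### 7.1 Part (a)

We first show that $\|\pi^\ell\cdot\xi\|_{L^2(Y)}\ge c|\xi|$ for $\xi\in\mathbb R^d$. Otherwise $\pi^\ell\cdot\xi=0$ for some $\xi\ne0$. Then $W^\ell\xi=w\xi$, where $w$ is the periodic function with $-\Delta w=1$ in the fluid and $w=0$ in the solid. By the maximum principle, $w>0$ in the fluid. Incompressibility gives $\xi\cdot\nabla w=0$ in $\mathbb R^d$. This is impossible, because a small translate of $Y_s^\ell$ along $\xi$ meets the fluid.

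On the fluid part of each perforated cell, let $\mathcal Tq$ be $q$ minus its mean there. Set $\mathcal Tq=0$ elsewhere. Then $\mathcal T$ is an orthogonal projection in $L^2(\Omega_\varepsilon)$ that annihilates constants. Poincaré's inequality on cells gives $\|\mathcal Tq\|\le C\varepsilon\|q\|_Q$. By (4.7) and (4.5),
$$\varepsilon^{-1}\Pi_\varepsilon\ge\|\mathcal T(\pi^\varepsilon\cdot G)\|-C\omega.$$

Let $\bar h$ be the piecewise constant function of cell averages of $h$. It vanishes outside the perforated cells. By (3.4), on each cell $|G-\bar h|$ is at most $C$ times the average of $h^\sharp$. Hence
$$\|G-\bar h\|+\|\pi^\varepsilon\cdot(G-\bar h)\|\le C\omega.$$
Moreover, $\mathcal T(\pi^\varepsilon\cdot\bar h)=\pi^\varepsilon\cdot\bar h$ and $\|\pi^\varepsilon\cdot\bar h\|\ge c\|\bar h\|$. We conclude that
$$\varepsilon^{-1}\Pi_\varepsilon\ge c\|F\|-C\omega_\varepsilon(F).$$
Letting $\varepsilon\to0$ proves (a). ∎

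### 7.2 Part (b)

**Step 1. The medium.** Let $x_*=(1,1)$, $B_r=B(x_*,r)$ and $\Omega=B_2$. Let $\Omega^1,\dots,\Omega^4$ be the intersections of $\Omega$ with the four open quadrants at $x_*$, in the usual order. The obstacles are discs centred in $Y$. They have radius $\sigma_1$ in $\Omega^1,\Omega^3$ and radius $\sigma_2=\frac14$ in $\Omega^2,\Omega^4$.

By symmetry, a disc of radius $\sigma$ has permeability $k_\sigma I$. Here $k_\sigma$ is the maximum of $(\int_Yv_1)^2/\int_Y|\nabla v|^2$ over nonzero periodic solenoidal fields $v$ that vanish on the disc.

The function $\sigma\mapsto k_\sigma$ is continuous: transport test fields by the Piola transform of a diffeomorphism close to the identity. Also $k_\sigma\to\infty$ as $\sigma\to0$. To see this, use coordinates centred at the disc and take $v=(\partial_2,-\partial_1)(y_2\chi)$, where $\chi$ is a smooth logarithmic cutoff equal to 0 on the disc and to 1 for $|y|\ge\frac14$. Then $\int_Yv_1=1$ and $\int_Y|\nabla v|^2\le C/|\log\sigma|$.

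We can therefore choose $\sigma_1$ so that $\kappa=k_{\sigma_1}/k_{\sigma_2}>1$ satisfies
$$\sin\frac{\lambda\pi}2=\frac{2\sqrt\kappa}{1+\kappa}.$$

Write $K=kI$, and use polar coordinates $(r,\vartheta)$ at $x_*$. Consider $-(k\Theta')'=\nu^2k\Theta$ on the circle. Its transfer matrix over a half turn has determinant 1 and trace
$$2-(2+\kappa+\kappa^{-1})\sin^2(\nu\pi/2).$$
A nonzero $2\pi$-periodic solution exists exactly when this trace is $\pm2$. So the least positive $\nu$ is $\lambda$. By separation of variables, every $H^1$ solution of $\operatorname{div}(k\nabla v)=0$ in a disc about $x_*$ has an energy-orthogonal expansion
$$v=c+\sum_{j\ge1}r^{\nu_j}\Theta_j(\vartheta),\qquad\lambda=\nu_1<\nu_2<\cdots, \tag{7.1}$$
with $\Theta_j$ in the eigenspace of $\nu_j^2$.

**Step 2. The medium has layer exponent $\lambda$.** Let $P$ solve (1.2), and put $N=\|f\|_1+\|g\|$ and $\Phi(r)=\|k^{1/2}\nabla P\|_{B_r}$. For $r\le1$, let $v$ solve $\operatorname{div}(k\nabla v)=0$ in $B_r$ with $v=P$ on $\partial B_r$. Since $B_r\subset\Sigma_r$, (1.3) gives
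$$\|\nabla(P-v)\|_{B_r}\le C(\|f\|_{B_r}+r\|g\|)\le Cr^{1/2}N.$$
By (7.1) and the minimality of $v$, we get $\Phi(r/2)\le2^{-\lambda}\Phi(r)+Cr^{1/2}N$. Since $\lambda<\frac12$, iteration yields $\Phi(r)\le Cr^\lambda N$.

For $r\le\frac14$, the interfaces in $B_{2r}\setminus B_r$ are flat and disjoint. The rescaled piecewise $H^2$ estimate gives
$$r\|\nabla^2P\|_{B_{2r}\setminus B_r}\le C\big(\Phi(4r)+\|f\|_{B_{4r}}+rN\big)\le Cr^\lambda N.$$
For $t\le r$, the rescaled form of (1.3) then gives
$$\|\nabla P\|_{\Sigma_t\cap(B_{2r}\setminus B_r)}^2\le Ct\,r^{2\lambda-1}N^2.$$
Sum over dyadic $r\in[t,\frac14]$ and add $\Phi(2t)^2$. The result is $\|\nabla P\|_{\Sigma_t\cap B_{1/2}}\le Ct^\lambda N$.

Every point of $\Sigma\setminus\{x_*\}$ is smooth or monotone, so (6.1) handles the rest of $\Sigma_t$. Thus Theorem 1 applies with $s=\lambda$. Since the obstacles are smooth, it also applies with $F$ in place of $SF$.

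**Step 3. The force.** Let $\Theta\ne0$ be an eigenfunction for $\lambda^2$, and put $H=(r^{-\lambda}+4^{-\lambda}r^\lambda)\Theta$. Then $\operatorname{div}(k\nabla H)=0$ away from $x_*$, and $\partial_rH=0$ on $\partial\Omega$. Fix a disc $D\Subset\Omega^1$, and take $f=\chi\nabla H\not\equiv0$ with $0\le\chi\in C_c^\infty(D)$. From now on constants may depend on $f$.

Near $x_*$, $P_0$ has an expansion (7.1). For small $r$, Green's identity in $\Omega\setminus B_r$ gives
$$\int_{\partial B_r}k\,(H\partial_rP_0-P_0\partial_rH)=\int k\chi|\nabla H|^2>0.$$
By orthogonality of the eigenspaces, the left side would vanish if $\Theta_1=0$. Hence $\Theta_1\ne0$. It follows that, in $L_{\rm loc}^2(\mathbb R^2)$,
$$F_\varepsilon(y):=\varepsilon^{1-\lambda}F(x_*+\varepsilon y)\longrightarrow F_*(y):=-\nabla(|y|^\lambda\Theta_1)\not\equiv0.$$

**Step 4. The velocity.** Take $\varepsilon=1/n$, so that $x_*/\varepsilon\in\mathbb Z^2$, and use the variable $y=(x-x_*)/\varepsilon$. On bounded sets, the geometry is independent of $n$ for large $n$: the obstacles lie in exactly those lattice squares that do not touch the coordinate axes. Call this connected limiting fluid region $\mathcal F$.

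Let $\mathbf W(y)=W^\ell(y)$ in the $\ell$-th quadrant, and put $U_n(y)=\varepsilon^{1-\lambda}u_\varepsilon(x_*+\varepsilon y)$. In these variables, (1.5) reads
$$\|U_n-\mathbf WF_\varepsilon\|+\|\nabla U_n-(\nabla\mathbf W)F_\varepsilon\|\le C.$$
So $(U_n)$ is bounded in $H_{\rm loc}^1$. Every weak subsequential limit $U_\infty$ solves the homogeneous Stokes system in $\mathcal F$, and $U_\infty-\mathbf WF_*\in L^2(\mathbb R^2)$.

As $t\to\infty$, $\mathbf W(t\,\cdot)F_*\rightharpoonup kF_*$ weakly in $L^2(B(0,1))$. By homogeneity,
$$\liminf_{t\to\infty}\ t^{-2\lambda}\int_{|y|<t}|\mathbf WF_*|^2\ge\int_{|y|<1}|kF_*|^2>0.$$
Thus $\mathbf WF_*\notin L^2(\mathbb R^2)$, and so $U_\infty\not\equiv0$. The field $U_\infty$ vanishes in the obstacles and is real-analytic in $\mathcal F$. It therefore vanishes on no nonempty open subset of $\mathcal F$.

Let $T\subset\mathcal F$ be the disc of radius $\sigma_1$ centred at $(-\frac12,-\frac12)$. Rellich's theorem gives $\liminf_n\|U_n\|_T>0$. With $T_n=x_*+T/n$, this means
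$$\|u_{1/n}\|_{T_n}\ge cn^{-\lambda}\qquad\text{for large }n. \tag{7.2}$$
Since $W^\varepsilon=0$ on $T_n$ for $\varepsilon=1/n$, the first lower bound follows, with either $SF$ or $F$.

**Step 5. A jump in the energy.** Fix a large $n$ and let $\varepsilon\uparrow1/n$. Since $\Omega$ is convex and contains 0, the discs $\varepsilon^{-1}\Omega$ decrease to $n\overline\Omega$. For $\varepsilon$ close to $1/n$, every closed lattice square contained in $n\Omega^\ell$ is also contained in $\varepsilon^{-1}\Omega^\ell$. In addition, $[n-1,n]^2\subset\varepsilon^{-1}\Omega^3$, so this square now carries an obstacle.

Pass to a sequence along which the finite set of rescaled obstacles is constant. The fluid domains then converge to a smooth domain $\Omega^-\subset\Omega_{1/n}\setminus T_n$. Let $u^-$ solve (1.1) in $\Omega^-$ with parameter $1/n$.

The fields $u_\varepsilon(\varepsilon\,\cdot)$ are bounded in $H^1(\mathbb R^2)$. Any weak limit is solenoidal and vanishes outside $n\Omega^-$. It also satisfies the limiting equation against compactly supported solenoidal test fields in $n\Omega^-$. So it equals $u^-(\cdot/n)$. In particular, $\int f\cdot u_\varepsilon\to\int f\cdot u^-$ along this sequence.

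The field $u^-$ is an admissible test field in $\Omega_{1/n}$. The weak formulations, (G2) and (7.2) give
$$\int f\cdot(u_{1/n}-u^-)=n^{-2}\|\nabla(u_{1/n}-u^-)\|^2\ge c\|u_{1/n}-u^-\|^2\ge c\|u_{1/n}\|_{T_n}^2\ge cn^{-2\lambda}.$$
By the triangle inequality, for each large $n$ there is therefore $\varepsilon\in(\frac1{n+1},\frac1n]$ with
$$\Big|\int f\cdot(u_\varepsilon-u_0)\Big|\ge c\,\varepsilon^{2\lambda}. \tag{7.3}$$

**Step 6. Conclusion.** The left side of (7.3) is at most $C\|u_\varepsilon-u_0\|_{-1}$.

Since $F$ is smooth near $\overline D$, the integrals $\int f\cdot W^\varepsilon SF$, $\int f\cdot W^\varepsilon F$ and $\int F\cdot W^\varepsilon f$ all equal $\int f\cdot u_0+O(\varepsilon)$. So the left side of (7.3) is also at most $C\mathcal E_\varepsilon(D)+C\varepsilon$, with either $SF$ or $F$.

Finally, (4.6) holds with $f$ in place of $G$. Taking $v=u_\varepsilon$, and using $\|u_\varepsilon\|+\varepsilon\|\nabla u_\varepsilon\|\le C$, gives
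$$a(W^\varepsilon f,u_\varepsilon)=\int f\cdot u_\varepsilon+O(\varepsilon).$$
Testing (1.1) with $W^\varepsilon f$ gives
$$a(u_\varepsilon,W^\varepsilon f)=\int F\cdot W^\varepsilon f+\int(p_\varepsilon-P_0)\operatorname{div}(W^\varepsilon f).$$
The function $\operatorname{div}(W^\varepsilon f)=W_{kj}^\varepsilon\partial_kf_j$ has mean zero and is bounded in $L^2(\Omega_\varepsilon)$. So the left side of (7.3) is at most $C\Pi_\varepsilon+C\varepsilon$.

Since $2\lambda<1$, the $O(\varepsilon)$ terms are negligible, and the second lower bound follows. ∎

## References

[A] G. Allaire, Homogenization of the Stokes flow in a connected porous medium, *Asymptotic Anal.* 2 (1989), 203–222.

[BAO] L. Balazi, G. Allaire, P. Omnes, Sharp convergence rates for the homogenization of the Stokes equations in a perforated domain, preprint, 2024.

[Ga] G. P. Galdi, *An Introduction to the Mathematical Theory of the Navier–Stokes Equations: Steady-State Problems*, 2nd ed., Springer, 2011.

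[GM] T. Gallouët, A. Monier, On the regularity of solutions to elliptic equations, *Rend. Mat. Appl.* 19 (1999), 471–488.

[Gr] G. Griso, Interior error estimate for periodic homogenization, *Anal. Appl.* 4 (2006), 61–79.

[Gö] K. Gröger, A $W^{1,p}$-estimate for solutions to mixed boundary value problems for second order elliptic differential equations, *Math. Ann.* 283 (1989), 679–687.

[JL] G. Jankowiak, A. Lozinski, Non-conforming multiscale finite element method for Stokes flows in heterogeneous media. Part II, arXiv:1802.04389.

[JM] W. Jäger, A. Mikelić, On the boundary conditions at the contact interface between two porous media, in *Partial Differential Equations (Praha, 1998)*, Chapman & Hall/CRC, 2000, 175–186.

[K] R. B. Kellogg, On the Poisson equation with intersecting interfaces, *Applicable Anal.* 4 (1974/75), 101–129.

[Lo] A. Lozinski, Quantitative homogenization of Stokes flow in a perforated domain under low regularity of data and geometry, arXiv:2611.21037.

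[Ma] N. Masmoudi, Homogenization of the compressible Navier–Stokes equations in a porous medium, *ESAIM Control Optim. Calc. Var.* 8 (2002), 885–906.

[Mc] W. McLean, *Strongly Elliptic Systems and Boundary Integral Equations*, Cambridge University Press, 2000.

[MM] E. Marušić-Paloka, A. Mikelić, An error estimate for correctors in the homogenization of the Stokes and the Navier–Stokes equations in a porous medium, *Boll. Un. Mat. Ital. A* (7) 10 (1996), 661–671.

[MSW] K.-A. Mardal, J. Schöberl, R. Winther, A uniform inf-sup condition with applications to preconditioning, arXiv:1201.1513.

[S1] Z. Shen, Darcy's law for porous media with multiple microstructures, arXiv:2211.16303.

[S2] Z. Shen, Sharp convergence rates for Darcy's law, *Comm. Partial Differential Equations* 47 (2022), 1098–1123.

[Sa] G. Savaré, Regularity results for elliptic equations in Lipschitz domains, *J. Funct. Anal.* 152 (1998), 176–201.

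[Su] T. A. Suslina, Homogenization of the Dirichlet problem for elliptic systems: $L_2$-operator error estimates, *Mathematika* 59 (2013), 463–476.

[T] L. Tartar, appendix to E. Sánchez-Palencia, *Non-Homogeneous Media and Vibration Theory*, Lecture Notes in Physics 127, Springer, 1980.

[ZP] V. V. Zhikov, S. E. Pastukhova, On operator estimates for some problems in homogenization theory, *Russ. J. Math. Phys.* 12 (2005), 515–524.
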